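# A short elementary proof that certifying restricted isometry is small-set-expansion hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natarajan and Wu showed that, for all constants $0<\delta<1$ and $C\ge1$, it is small-set-expansion hard to distinguish $(k,\delta)$-RIP matrices from matrices that are not even $(k/C,1-\delta)$-RIP. Their proof uses the hardness amplification theorem of Raghavendra, Steurer and Tulsiani, a Gaussian noise stability estimate, and a Cheeger inequality for sparse vectors. We prove the full theorem in under a page with none of these tools. The proof uses only averaging, a greedy ordering of the vertices, and the inequality $2ab\le a^2+b^2$.

## 1. The theorem

A vector is *$k$-sparse* if it has at most $k$ nonzero entries. A real matrix $M$ with $n$ columns has the *restricted isometry property* with parameters $(k,\delta)$, or is *$(k,\delta)$-RIP*, if
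$$(1-\delta)\|x\|\le\|Mx\|\le(1+\delta)\|x\|\qquad\text{for every $k$-sparse }x\in\mathbb R^n .$$
All norms are Euclidean.

In a $d$-regular graph $G=(V,E)$ on $n$ vertices, the *expansion* of a nonempty set $S$ with $|S|\le n/2$ is
$$\phi(S)=\frac{|E(S,V\setminus S)|}{d\,|S|}.$$

**The problem SSE($\varepsilon$).** Given a regular graph $G$ and an integer $1\le s\le n/2$, distinguish the following cases.

- **YES:** some set $S$ with $|S|=s$ has $\phi(S)\le\varepsilon$.
- **NO:** every nonempty set $S$ with $|S|\le s$ has $\phi(S)\ge1-\varepsilon$.

The Small-Set Expansion Hypothesis is due to Raghavendra and Steurer [RS]. We use exactly the formulation of Natarajan and Wu [NW, Conjecture 1.3], in which the NO case covers all sizes up to $s$. It says that for every $\varepsilon>0$ there is a constant $\mu$ such that SSE($\varepsilon$) is NP-hard with $s=\mu n$. A problem is *SSE-hard* if SSE($\varepsilon$) reduces to it in polynomial time for some constant $\varepsilon>0$.

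**Theorem 1** ([NW, Theorem 1.4]). *Fix $0<\delta<1$ and $C\ge1$. Given a matrix $M$ with $n$ columns and an integer $k<n$, it is SSE-hard to distinguish the following cases:*

1. *$M$ is $(k,\delta)$-RIP;*
2. *$M$ is not $(k/C,\,1-\delta)$-RIP.*

Our reduction takes $k=\lceil C\rceil s$, which is a fixed fraction of $n$ when $s=\mu n$.

The range $0<\delta<1$ is the one in the abstract of [NW]. Their theorem also prints the endpoints. The case $\delta=1$ follows from any smaller $\delta$. The case $\delta=0$ cannot be intended, since $(k,0)$-RIP can be read off from $M^{\mathsf T}M$.

## 2. Previous results and what is new

**Previous results.** Deciding RIP exactly is NP-hard, by Bandeira, Dobriban, Mixon and Sawin [BDMS] and by Tillmann and Pfetsch [TP]. Koiran and Zouzias [KZ] proved hardness of approximation under hidden-clique assumptions.

Weed [W] used the PCP theorem to prove an unconditional result, with RIP defined by squared norms. For each $\delta$ there are *some* constants $\lambda_1,\lambda_2>1$ for which it is NP-hard to distinguish $(k,\delta)$-RIP from not $(k/\lambda_1,\lambda_2\delta)$-RIP. This does not give the arbitrarily large gaps of Theorem 1.

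Chan, Papailiopoulos and Rubinstein [CPR] proved that the related sparse PCA problem is SSE-hard to approximate within any constant. They use a theorem of Raghavendra and Schramm on the expansion of random walks.

The simplest earlier proof of Theorem 1 that I know of is the original one. It chooses $M$ so that $M^{\mathsf T}M$ is a normalized graph Laplacian, in the spirit of [KZ], and I keep that idea. To obtain the factor $C$, it first replaces the input graph using the amplification theorem of Raghavendra, Steurer and Tulsiani [RST, Theorem 3.5]. That theorem is a main result of a substantial paper, built on Unique Games reductions and Gaussian analysis.

**What is new.** The contribution is a self-contained proof of Theorem 1. It shows that amplification is unnecessary: the scaled incidence matrix of the *input* graph already works, with the explicit choice $\varepsilon=\delta^2/(8\lceil C\rceil)$.

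| Task | In [NW] | Here |
|---|---|---|
| Gain the factor $C$ | Amplification [RST] and a Gaussian stability bound [KKMO] | Average over $s$-subsets |
| Pass from sets to vectors | Sparse Cheeger inequality, proved by random threshold rounding | Order the vertices greedily and use $2ab\le a^2+b^2$ |
| Upper RIP inequality | Not treated explicitly | Same estimate as the lower one |
| Construct $M$ | Factor the Laplacian | Explicit, with entries $0,\pm1/d$ |

Removing amplification also avoids a technical difficulty. The expansion bound in [RST, Theorem 3.5] has an error term $\gamma/\mathrm{vol}(S)$ with $\gamma$ constant, so it says nothing about very small sets. RIP requires control of sets of every size up to $k$.

**Credit for the ingredients.** Step 1 below is a standard averaging argument, and subsampling of this kind is also used in [RST] to vary the set size. Steps 2 and 3 prove a simple weighted form of Hayes's bound on the spectral radius of degenerate graphs ([H]; see also [DM, Theorem 1.1]). No outside result is invoked in the proof.

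## 3. Proof of Theorem 1

Rounding $C$ up only strengthens the theorem, so let $C$ be an integer. Put
$$\varepsilon=\frac{\delta^2}{8C},$$
and let $(G,s)$ be an instance of SSE($\varepsilon$) with $s\ge2$. Let $A$ be the adjacency matrix of $G$ and let $P=A/d$. Then $P$ is symmetric and nonnegative, and its rows sum to $1$. For $T\subseteq V$ write
$$w(T)=\sum_{u,v\in T}P_{uv},$$
where the sum is over ordered pairs. Thus $w(S)=(1-\phi(S))\,|S|$ whenever $1\le|S|\le s$.

**The reduction.** Set $k=Cs$. For each edge $uv$, give $M$ exactly $d$ copies of the row $(e_u-e_v)^{\mathsf T}/d$. (The copies serve only to avoid the number $\sqrt d$.) This takes polynomial time, and
$$\|Mx\|^2=\frac1d\sum_{uv\in E}(x_u-x_v)^2=\|x\|^2-x^{\mathsf T}Px. \tag{1}$$

**The YES case.** Let $x$ be the indicator vector of a set $S$ with $|S|=s=k/C$ and $\phi(S)\le\varepsilon$. By (1),
$$\|Mx\|^2=\phi(S)\,\|x\|^2<\delta^2\|x\|^2 .$$
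So $M$ is not $(k/C,1-\delta)$-RIP.

**The NO case.** Here $w(S)\le\varepsilon|S|$ whenever $|S|\le s$. Let $x$ be any $k$-sparse vector.

*Step 1: average.* We claim that
$$w(T)\le\frac{\delta^2}{4}\,|T|\qquad\text{whenever }|T|\le k. \tag{2}$$
Let $t=|T|$. The claim is immediate if $t\le s$. Otherwise, let $S$ be a uniformly random $s$-element subset of $T$. Each term of $w(T)$ appears in $w(S)$ with probability at least $\frac{s(s-1)}{t(t-1)}$, so
$$\frac{s(s-1)}{t(t-1)}\,w(T)\le\mathbb E\,w(S)\le\varepsilon s .$$
Since $t-1\le Cs\le2C(s-1)$, this gives $w(T)\le2C\varepsilon t=\delta^2t/4$.

*Step 2: order.* By (2), every nonempty set $T$ with $|T|\le k$ contains a vertex $u$ with $\sum_{v\in T}P_{uv}\le\delta^2/4$. Start from the support of $x$ and repeatedly delete such a vertex. Number the vertices of the support $1,\dots,r$ in order of deletion. Then
$$\sum_{j=i}^{r}P_{ij}\le\frac{\delta^2}{4}\qquad\text{for }i=1,\dots,r. \tag{3}$$

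*Step 3: sum.* Apply $2|x_ix_j|\le\frac2\delta x_i^2+\frac\delta2x_j^2$. Then use (3) and the fact that each column of $P$ sums to $1$:
$$
\begin{aligned}
|x^{\mathsf T}Px|
&\le\sum_{1\le i\le j\le r}2P_{ij}\,|x_ix_j|\\
&\le\frac2\delta\sum_{i=1}^r x_i^2\sum_{j=i}^rP_{ij}\;+\;\frac\delta2\sum_{j=1}^r x_j^2\sum_{i=1}^jP_{ij}\\
&\le\Big(\frac2\delta\cdot\frac{\delta^2}4+\frac\delta2\Big)\|x\|^2=\delta\|x\|^2 .
\end{aligned}\tag{4}
$$

By (1) and (4),
$$(1-\delta)\|x\|^2\le\|Mx\|^2\le(1+\delta)\|x\|^2 .$$
Since $1-\delta\le\sqrt{1-\delta}$ and $\sqrt{1+\delta}\le1+\delta$, the matrix $M$ is $(k,\delta)$-RIP.

**Trivial inputs.** If $s=1$, the instance is decided by inspecting single vertices. If $k\ge n$, it cannot be a NO instance, because (2) fails for $T=V$. In these cases output $k=C$ and a $(C+1)\times(C+1)$ matrix: zero for YES, and the identity for NO. ∎

**Remarks.** The same inequalities prove the theorem when RIP is defined by squared norms. The proof uses $M$ only through (1), so it applies to every factorization $M^{\mathsf T}M=I-P$, including square ones. Steps 1–3 use only that $P$ is symmetric and nonnegative with unit row sums, so (4) also holds for weighted regular graphs with loops.

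## 4. A complement: square rational matrices and a weaker hypothesis

This section is not needed for Theorem 1. It shows that (4) also gives hard instances that are square, symmetric and rational, and that the YES condition can be relaxed considerably.

**Proposition 2.** *Fix $0<\delta<1$, an integer $C\ge1$ and a rational number $0<\alpha\le1$. Put*
$$m=\Big\lceil\frac{2}{\alpha\delta}\Big\rceil,\qquad \varepsilon=\frac1{8Cm^2(m^2+1)} .$$
*Let $G$ be a regular graph, let $2\le s\le n/2$, and let $k=Cs$.*

- *(a) If $(G,s)$ is a NO instance of SSE($\varepsilon$), then both $I-P$ and $I+P/\alpha$ are $(k,\delta)$-RIP.*
- *(b) If some set $S$ of size $s$ has $\phi(S)\le\varepsilon$, then $I-P$ is not $(k/C,1-\delta)$-RIP.*
- *(c) If some set $S$ of size $s$ has $\phi(S)\le1-\alpha$, then $I+P/\alpha$ is not $(k/C,1-\delta)$-RIP.*

*Proof.* (a) Let $x$ be a $k$-sparse unit vector with support $U$, and put
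$$T=U\cup\Big\{v:\sum_{u\in U}P_{vu}>m^{-2}\Big\}.$$
Since $\sum_v\sum_{u\in U}P_{vu}=|U|$, we have $|T|\le(m^2+1)Cs$. Apply (4) with $1/m$ in place of $\delta$ and $(m^2+1)C$ in place of $C$. It shows that the symmetric submatrix of $P$ indexed by $T$ has operator norm at most $1/m$. Hence $\sum_{v\in T}(Px)_v^2\le m^{-2}$.

For $v\notin T$, Cauchy–Schwarz gives $(Px)_v^2\le m^{-2}\sum_{u}P_{vu}x_u^2$. These bounds sum to at most $m^{-2}$. Therefore $\|Px\|\le\sqrt2/m\le\alpha\delta$, and (a) follows from the triangle inequality.

(b) The entries of $(I-P)\mathbf 1_S$ lie in $[-1,1]$, and their absolute values sum to $2\phi(S)s$. So $\|(I-P)\mathbf 1_S\|^2\le2\varepsilon s<\delta^2\|\mathbf 1_S\|^2$.

(c) We have $\mathbf 1_S^{\mathsf T}(I+P/\alpha)\mathbf 1_S=s+w(S)/\alpha\ge2s$. By Cauchy–Schwarz, $\|(I+P/\alpha)\mathbf 1_S\|\ge2\|\mathbf 1_S\|$. This exceeds the permitted value $(2-\delta)\|\mathbf 1_S\|$. ∎

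By (a) and (b), Theorem 1 holds with $M$ equal to the normalized Laplacian itself. By (a) and (c), the gap problem of Theorem 1 is NP-hard under a formally weaker hypothesis. In the YES case the set need only satisfy $\phi(S)\le1-\alpha$, for some fixed $\alpha>0$ independent of $\varepsilon$.

All hardness statements proved here are conditional, as in [NW]. Unconditional NP-hardness with these gaps is not claimed.
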